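# A short proof that $\widehat{\mathrm{GT}}$ is the homotopy automorphism group of the genus zero surface operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boavida de Brito, Horel and Robertson identified the homotopy classes of endomorphisms of the profinitely completed genus zero surface operad with the Grothendieck–Teichmüller monoid. We give a direct proof, with and without the nullary operation. It uses neither Horel's theorem on the little disks operad nor any model structure on operads.

## 1. The theorem and earlier proofs

Let $\mathcal M$ be the genus zero surface operad, with $\mathcal M(0)=\emptyset$. Let $\mathcal M_+$ be its unital version, in which a boundary component may be filled in.

The nerve of an operad $Q$ is the diagram $NQ(T)=\prod_{v\in T}Q(\mathrm{in}(v))$ on the opposite of the category $\Omega$ of rooted trees [MW]. As in [BHR], $\widehat{\mathcal M}$ is the levelwise profinite completion of $N\mathcal M$. Derived mapping spaces are taken among $\Omega^{op}$-diagrams with levelwise equivalences.

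Let $\widehat F_2$ be the free profinite group on $x,y$, and put $w=(xy)^{-1}$. Drinfeld's monoid $\underline{\mathrm{GT}}$ consists of the pairs $(\lambda,f)$, with $\lambda=2k+1$, $k\in\widehat{\mathbb Z}$ and $f\in\widehat F_2$, such that

$$f(x,y)f(y,x)=1,\tag{I}$$
$$f(w,x)\,w^k f(y,w)\,y^k f(x,y)\,x^k=1,\tag{II}$$
$$f(x_{12},x_{23}x_{24})f(x_{13}x_{23},x_{34})=f(x_{23},x_{34})f(x_{12}x_{13},x_{24}x_{34})f(x_{12},x_{23}).\tag{III}$$

The last equation is in the profinite pure braid group on four strands, with $x_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\sigma_i^2(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}$. The product
$$(\lambda,f)(\lambda',f')=\bigl(\lambda\lambda',\ f\cdot f'(x^\lambda,f^{-1}y^\lambda f)\bigr)$$
corresponds to composition of the endomorphisms $x\mapsto x^\lambda$, $y\mapsto f^{-1}y^\lambda f$. (In [D] and [BHR] the two factors are written in the other order.) The group of units is $\widehat{\mathrm{GT}}$.

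**Theorem.** *There are isomorphisms of monoids*
$$\pi_0\,\mathbb R\mathrm{End}(\widehat{\mathcal M})\ \cong\ \underline{\mathrm{GT}}\ \cong\ \pi_0\,\mathbb R\mathrm{End}(\widehat{\mathcal M}_+).$$
*In particular, both homotopy automorphism groups are $\widehat{\mathrm{GT}}$. Every component of either endomorphism space is a $K(\widehat{\mathbb Z},1)$.*

### Earlier proofs

The statement on $\pi_0$ is [BHR, Theorems 8.4 and 11.1]. That proof establishes a presentation of the ribbon braid operad and reduces to the key steps of Horel's theorem for unframed disks [H, 7.7 and 7.8]. It reaches derived mapping spaces through model structures on operads and on profinite groupoids, and a version of the Cisinski–Moerdijk rectification theorem [CM].

Horel and Willwacher [HW] gave a second proof for automorphisms and also computed the fundamental group. They combine Horel's theorem with a general fibre sequence for framed operads. That sequence rests on model structures for equivariant and unital operads, and on a comparison theorem of Fresse, Turchin and Willwacher. Cyclic and modular extensions are studied in [RS] and [BR].

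### What is new

The contribution is the proof, which dispenses with all the ingredients just listed. It has two elementary steps. Both use the fact that parenthesized words form a free operad.

1. A homotopy of strict maps is a single, freely chosen, framed braid on two strands. We use it to remove the two outer framings of the associator. This normalization gives both existence and uniqueness of the corresponding element of $\underline{\mathrm{GT}}$ (§3).
2. A homotopy coherent map is made strict by an explicit formula, obtained by expanding each word into its tree (§4).

Step 1 also corrects some intermediate statements of [BHR]; see the remark in §3.

Several ideas are borrowed. The action of $\underline{\mathrm{GT}}$, and the idea of reading framings in the pentagon and hexagons, come from [BHR]. The use of good groups in §5 follows [H]. Step 1 is an explicit counterpart of the contractibility of the space of maps into $\mathsf{Com}\rtimes G$ in [HW]. Step 2 is in the spirit of flexible algebras [BKP].

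## 2. Definitions and classical facts

Morphisms, including braids, are composed from right to left. We write $B$ for the nerve of a groupoid.

### Homotopies

For operads in groupoids $A,Q$, let $\mathcal Hom(A,Q)$ be the groupoid of operad maps and homotopies. A *homotopy* $h:F\Rightarrow F'$ is a natural isomorphism $h_p:Fp\to F'p$ such that $p\mapsto h_p$ is an operad map $\operatorname{Ob}A\to\operatorname{Mor}Q$.

> $(*)$ Suppose $\operatorname{Ob}A$ is the free operad on a set of operations. Given $F$, any choice of a morphism $h_\epsilon$ out of $F\epsilon$ for each generator $\epsilon$ extends to a unique homotopy out of $F$.

Indeed, extend $h$ by freeness and put $F'\gamma=h_q\,F\gamma\,h_p^{-1}$ for $\gamma:p\to q$. This is an operad map because the structure maps of $Q$ are functors.

### Braids and ribbons

For $n\ge1$, the objects of the groupoid $\mathsf P(n)$ are the fully parenthesized orderings of $1,\dots,n$. Its morphisms are the braids joining equal letters. Put $\mathsf P(0)=\emptyset$. Substitution of words and cabling of braids make $\mathsf P$ an operad, and $\operatorname{Ob}\mathsf P$ is free on $m=12$.

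Let $\alpha:(12)3\to1(23)$ be the trivial braid, and let $\beta:12\to21$ be $\sigma_1$. The full twists $z_p\in\operatorname{Aut}(p)$ form a homotopy from the identity to itself:
$$z_q\gamma=\gamma z_p\quad(\gamma:p\to q),\qquad z_{p\circ_iq}=z_p\circ_iz_q,\qquad z_m=\sigma_1^2.\tag{1}$$

The ribbon operad $\mathsf R$ has the same objects. Its morphisms are pairs $(\gamma,a)$, where $\gamma$ is in $\mathsf P(n)$ and the *framing* $a\in\mathbb Z^n$ assigns $a_i$ to the strand labelled $i$. Framings add under categorical composition, and
$$(\gamma,a)\circ_i(\delta,b)=\bigl(\gamma\circ_i(z^{a_i}\delta),\ (a_1,\dots,a_{i-1},\,a_i+b_1,\dots,a_i+b_{n'},\,a_{i+1},\dots,a_n)\bigr).\tag{2}$$
Thus $\mathsf P\subset\mathsf R$ is the suboperad of framing zero, and $\mathsf R$ is generated by $\mathsf P$ and the twist $\tau=(\mathrm{id},1)$ in $\mathsf R(1)$.

Define $\mathsf R_+$ by adding a single nullary operation $e$, where $-\circ_ie$ deletes the letter $i$ and its strand.

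Pure framed braids are the mapping classes of a disk with holes, and (2) describes gluing. So $B\mathsf R$ and $B\mathsf R_+$ are the standard models of $\mathcal M$ and $\mathcal M_+$ [T, W]. We use these models, as does [BHR].

### Completion

For a connected groupoid $A$ with finitely many objects, put $\widehat A=\lim_K A/K$. Here $K$ runs over the normal subgroups of finite index in a vertex group. Completion leaves the objects unchanged. It preserves finite products, since subgroups of the form $K\times K'$ are cofinal.

We obtain operads $\widehat{\mathsf P}$, $\widehat{\mathsf R}$, $\widehat{\mathsf R}_+$, described as above with profinite braids and framings in $\widehat{\mathbb Z}$. An operad map $\mathsf P\to\widehat{\mathsf P}$ is the same as a continuous endomorphism of $\widehat{\mathsf P}$, and likewise for $\mathsf R$ and $\mathsf R_+$.

### Three classical facts

**(A) Braided coherence** ([JS]; in this form [F, Theorem 6.2.4]). The operad $\mathsf P$ is presented by the object $m$ and the isomorphisms $\alpha,\beta$, subject to
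$$\alpha_{1,2,34}\,\alpha_{12,3,4}=\alpha_{2,3,4}\,\alpha_{1,23,4}\,\alpha_{1,2,3},\tag{P}$$
$$\alpha_{2,3,1}\,\beta_{1,23}\,\alpha_{1,2,3}=\beta_{1,3}\,\alpha_{2,1,3}\,\beta_{1,2},\tag{H1}$$
$$\alpha_{3,1,2}^{-1}\,\beta_{12,3}\,\alpha_{1,2,3}^{-1}=\beta_{1,3}\,\alpha_{1,3,2}^{-1}\,\beta_{2,3}.\tag{H2}$$
Subscripts show the words substituted in the inputs. Identities on the other strands are omitted.

**(B) Goodness** ([S, I.2.6], [AM, §6]). If $\Gamma$ is an iterated extension of finitely generated free groups, then the natural map $\widehat{B\Gamma}\to\{B(\Gamma/K)\}_K$ is an equivalence of profinite spaces.

**(C) Diagrams of groupoids.** For $D,D':\Omega^{op}\to\mathrm{Gpd}$, the space $\mathbb R\mathrm{Map}(BD,BD')$ is the nerve of the groupoid of pseudonatural transformations $D\to D'$.

Such a transformation consists of functors $F:D(T)\to D'(T)$ and isomorphisms $\phi_u:F(u^*X)\to u^*FX$ for $u:S\to T$. These are natural in $X\in D(T)$ and satisfy
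$$\phi_{\mathrm{id}}=\mathrm{id},\qquad\phi_{uv}=v^*(\phi_u)\,\phi_v.$$
A morphism $(G,\psi)\to(F,\phi)$ is a natural isomorphism $\theta_X:GX\to FX$ with $u^*(\theta_X)\,\psi_u=\phi_u\,\theta_{u^*X}$.

Fact (C) holds for any indexing category. The bar resolution of $BD$ writes the mapping space as the homotopy limit of a cosimplicial groupoid, and this is its groupoid of descent data [Hol, §2].

### Drinfeld's equations

Equations (I)–(III) were introduced as a transcription of (P), (H1) and (H2); see [D, §4] and [BN]. The precise dictionary is as follows. For completeness, we verify it in the appendix.

**Lemma 1 (Drinfeld).** *The formulas $g\beta=\sigma_1^\lambda$ and $g\alpha=f(\sigma_1^2,\sigma_2^2)$ identify $\underline{\mathrm{GT}}$ with the monoid of continuous endomorphisms $g$ of $\widehat{\mathsf P}$ that fix the objects. Deleting any strand of $g\alpha$ gives the trivial braid.*

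## 3. Strict maps up to homotopy

Let $g=(\lambda,f)\in\underline{\mathrm{GT}}$. By (1), both $p\mapsto g(z_p)$ and $p\mapsto z_p^\lambda$ are operad maps. They agree at $m$, so they are equal. It follows at once from (2) that
$$F_g(\gamma,a)=(g\gamma,\lambda a)$$
is a continuous endomorphism of the operad $\widehat{\mathsf R}$. The assignment $g\mapsto F_g$ is an injective homomorphism of monoids.

**Proposition 2.** *Every operad map $F:\mathsf R\to\widehat{\mathsf R}$ is homotopic to $F_g$ for exactly one $g\in\underline{\mathrm{GT}}$. The self-homotopies of $F_g$ are the powers $z^j$, $j\in\widehat{\mathbb Z}$.*

*Proof.* The groupoid $\widehat{\mathsf R}(2)$ is connected. By $(*)$ we may therefore assume that $F$ fixes $m$, and hence all objects.

Again by $(*)$, a homotopy from $F$ to another object-fixing map $F'$ is an arbitrary element $h_m=(z_m^j,(s,t))$, with $j,s,t\in\widehat{\mathbb Z}$. The framings of $h_m\circ_1h_m$ and $h_m\circ_2h_m$ are $(2s,s+t,t)$ and $(s,s+t,2t)$. Hence
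$$\operatorname{framing}(F'\alpha)=\operatorname{framing}(F\alpha)+(-s,0,t).\tag{3}$$

*Existence.* By (3) we may assume that $F\alpha$ has framing $(0,a,0)$. Let $(b_1,b_2)$ be the framing of $F\beta$. Apply $F$ to the relations in (A) and compare framings:

- strand $2$ in (P) gives $a=2a$, so $a=0$;
- strand $1$ in (H1) then gives $b_1=2b_1$;
- strand $3$ in (H2) gives $b_2=2b_2$.

So $F\alpha$ and $F\beta$ lie in $\widehat{\mathsf P}$, and $F$ restricts on $\mathsf P$ to some $g=(\lambda,f)$.

Write $F\tau=\tau^\mu$. Applying $F$ to the identity $\tau\circ_1\mathrm{id}_m=z_m\circ(\tau,\tau)$ gives
$$(z_m^\mu,(\mu,\mu))=(z_m^\lambda,(\mu,\mu)).$$
Thus $\mu=\lambda$. Now $F$ and $F_g$ agree on $\mathsf P$ and on $\tau$, so $F=F_g$.

*Uniqueness.* For a homotopy $h:F_g\Rightarrow F_{g'}$, equation (3) forces $s=t=0$. Then $h_p=z_p^j$ for all $p$, since this holds at $m$. By (1), conjugation by $z^j$ fixes every morphism. Hence $g=g'$, and every $j$ gives a self-homotopy. ∎

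**Remark.** The normalization is necessary. Conjugating the identity of $\mathsf R$ by $h_m=(\mathrm{id},(s,t))$ gives an object-fixing automorphism that is homotopic to the identity. Under it, $\alpha$ acquires framing $(-s,0,t)$ and $\beta$ acquires framing $(t-s,s-t)$. So object-fixing endomorphisms need not preserve $\mathsf P$, and distinct ones can be homotopic. This contradicts Lemma 7.6 and Propositions 7.7 and 7.8 as stated in the arXiv version of [BHR]. The main theorem there is unaffected.

## 4. Coherent maps can be made strict

**Proposition 3.** *Let $A,Q$ be operads in groupoids, with $\operatorname{Ob}A$ free on a set of operations. Then*
$$B\,\mathcal Hom(A,Q)\longrightarrow\mathbb R\mathrm{Map}(BNA,BNQ)$$
*is an equivalence.*

*Proof.* The nerve is fully faithful on operads in sets: a natural map is determined on corollas, and naturality says that it preserves composition, permutations and the unit. Apply this to operads of objects and of morphisms. It identifies $\mathcal Hom(A,Q)$ with the full subgroupoid of strict transformations among the pseudonatural transformations $NA\to NQ$. By (C), it remains to show that every pseudonatural transformation $(F,\phi)$ is isomorphic to a strict one.

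A *labelled tree* is a tree $T$ with an object $X$ of $NA(T)$. A map $u:Y\to X$ of labelled trees is a map in $\Omega$ with $u^*X=Y$. Regard each generator $\epsilon$ as a labelled corolla.

Let $G:\operatorname{Ob}A\to\operatorname{Ob}Q$ be the operad map with $G\epsilon=F\epsilon$ for all generators. Apply it vertex by vertex to labelled trees, so that $u^*GX=G(u^*X)$. We shall construct isomorphisms $\theta_X:GX\to FX$ such that
$$u^*\theta_X=\phi_u\,\theta_Y\qquad\text{for every }u:Y\to X.\tag{4}$$
This suffices. For $\gamma:X\to X'$ in $NA(T)$, put $G\gamma=\theta_{X'}^{-1}\,F\gamma\,\theta_X$. Then (4) and the naturality of $\phi$ show that $G$ is a strict transformation and that $\theta$ is an isomorphism from $G$ to $(F,\phi)$.

*Expanded trees.* Call $X$ *expanded* if each label is a generator, up to permutation of its inputs. By freeness, the vertices of an expanded $X$ correspond bijectively to the maps $v:\epsilon\to X$ from generators. Since $NQ(T)$ is a product over vertices, there is a unique $\theta_X$ with
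$$v^*\theta_X=\phi_v\qquad\text{for every vertex }v.$$
Let $u:Y\to X$ be a map of expanded trees and $v$ a vertex of $Y$. Then $uv$ is a vertex of $X$, so
$$v^*u^*\theta_X=\phi_{uv}=v^*(\phi_u)\,\phi_v=v^*(\phi_u\theta_Y).$$
Thus (4) holds for $u$.

*General trees.* Each label of $X$ is the composite of a unique tree of generators; for an identity label this tree is a single edge. Substituting these trees for the vertices gives a map $\iota_X:X\to\widetilde X$ to an expanded tree. Take $\iota_X=\mathrm{id}$ if $X$ is already expanded. Define
$$\theta_X=\phi_{\iota_X}^{-1}\;\iota_X^*\theta_{\widetilde X},$$
so that (4) holds for $\iota_X$.

Now let $u:Y\to X$ be arbitrary. The map $\iota_Xu$ sends each vertex of $Y$ to a subtree of $\widetilde X$ whose composite is the label of that vertex. By freeness, this subtree is the expansion of the label. These identifications give a map $\widetilde u:\widetilde Y\to\widetilde X$ with $\widetilde u\,\iota_Y=\iota_Xu$.

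The identity $\phi_{u'u}=u^*(\phi_{u'})\phi_u$ shows that, if (4) holds for $u'$, then it holds for $u'u$ if and only if it holds for $u$. We know (4) for $\widetilde u$, $\iota_Y$ and $\iota_X$. Hence it holds for $\widetilde u\,\iota_Y=\iota_Xu$, and therefore for $u$. ∎

## 5. Proof of the theorem for $\mathcal M$

Each groupoid $N\mathsf R(T)$ is empty, or is connected with finitely many objects. Its vertex group is a finite product of pure braid groups and copies of $\mathbb Z$. Forgetting strands one at a time exhibits this group as an iterated extension of finitely generated free groups. So (B) gives an equivalence, natural in $T$,
$$\widehat{\mathcal M}(T)\ \xrightarrow{\ \simeq\ }\ \{B(N\mathsf R(T)/K)\}_K .$$

The right side is a functor of the profinite groupoid $N\widehat{\mathsf R}(T)$. Hence the endomorphisms $F_g$ define a homomorphism of monoids
$$\underline{\mathrm{GT}}\longrightarrow\pi_0\,\mathbb R\mathrm{End}(\widehat{\mathcal M}).\tag{5}$$

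Profinite completion of spaces is left adjoint to the homotopy inverse limit (see [Q, BHH] for the model used in [BHR]). The inverse system above has a cofinal tower of Kan fibrations. Its homotopy limit is therefore its ordinary limit $BN\widehat{\mathsf R}(T)$, with the topology of $\widehat{\mathsf R}$ forgotten. The levelwise adjunction and Proposition 3 now give
$$\mathbb R\mathrm{End}(\widehat{\mathcal M})\ \simeq\ \mathbb R\mathrm{Map}(BN\mathsf R,BN\widehat{\mathsf R})\ \simeq\ B\,\mathcal Hom(\mathsf R,\widehat{\mathsf R}).\tag{6}$$

These equivalences take the image of $g$ under (5) to the class of $F_g$. By Proposition 2, the map (5) is bijective and every component is a $K(\widehat{\mathbb Z},1)$. ∎

## 6. Proof of the theorem for $\mathcal M_+$

*The action extends.* We claim that $F_g$ commutes with deleting strands. This is clear on objects and on $\tau$ and $\beta$. It holds on $\alpha$ by Lemma 1. The property passes to categorical composites, inverses and relabellings.

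It also passes to $\gamma\circ_i\delta$. Deleting a strand there deletes it from $\gamma$ or from $\delta$, and if it is the only strand of $\delta$, the result is $\gamma\circ_ie$. This proves the claim on $\mathsf R$. By continuity, the action of $\underline{\mathrm{GT}}$ extends to $\widehat{\mathsf R}_+$.

*A free source.* Let $\mathsf R_*$ have as objects the free operad on $m$ and a nullary operation $e$. Its morphisms are those between the corresponding objects of $\mathsf R_+$. Then $\mathsf R\subset\mathsf R_*$, and $\mathsf R_*\to\mathsf R_+$ is an equivalence in each arity. The argument of §5 gives
$$\mathbb R\mathrm{End}(\widehat{\mathcal M}_+)\ \simeq\ \mathbb R\mathrm{Map}(BN\mathsf R_*,BN\widehat{\mathsf R}_+)\ \simeq\ B\,\mathcal Hom(\mathsf R_*,\widehat{\mathsf R}_+).$$
It remains to show that restriction
$$\mathcal Hom(\mathsf R_*,\widehat{\mathsf R}_+)\longrightarrow\mathcal Hom(\mathsf R,\widehat{\mathsf R})\tag{7}$$
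is an equivalence. It takes the extension of $F_g$ to $F_g$, so it is essentially surjective by Proposition 2.

*Full faithfulness.* Let $l:e1\to1$ and $r:1e\to1$ be the morphisms of $\mathsf R_*$ over the identity. Repeated use of $l$ and $r$ reduces any object to $e$ or to an object of $\mathsf R$. So $\mathsf R$, $e$, $l$ and $r$ generate $\mathsf R_*$. In $\mathsf R_*$ we have the triangle identity
$$(\mathrm{id}_m\circ_2l)\,(\alpha\circ_2e)=\mathrm{id}_m\circ_1r.$$
If $F:\mathsf R_*\to\widehat{\mathsf R}_+$ gives $\alpha$ the framing $(a_1,a_2,a_3)$, this identity forces $Fr=\tau^{a_1}$ and $Fl=\tau^{-a_3}$. Hence $F$ is determined by its restriction to $\mathsf R$.

Since $\widehat{\mathsf R}_+(0)$ is a point, $(*)$ shows that every homotopy out of $F|_{\mathsf R}$ extends uniquely to a homotopy out of $F$. The target of the extension is determined by its restriction. So (7) is fully faithful, and the theorem follows as in §5. ∎

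## Appendix. Verification of Lemma 1

This is Drinfeld's calculation. On three strands put $x=\sigma_1^2$, $y=\sigma_2^2$, $\Delta=\sigma_1\sigma_2\sigma_1$ and $z=\Delta^2$. The profinite pure braid group is $\widehat F_2\times z^{\widehat{\mathbb Z}}$. By (A), an object-fixing endomorphism $g$ is a choice of
$$g\beta=\sigma_1^\lambda\quad(\lambda=2k+1),\qquad g\alpha=f(x,y)\,z^j$$
satisfying (P), (H1) and (H2).

*The pentagon.* Let $\ell_{12},\ell_{23},\ell_{13}\in\widehat{\mathbb Z}$ be the linking numbers of $g\alpha$. Keep only the strands $\{1,2\}$, $\{3,4\}$ or $\{1,4\}$ in (P). This gives, respectively,
$$\ell_{12}=2\ell_{12},\qquad\ell_{23}=2\ell_{23},\qquad2\ell_{13}=\ell_{13}.$$
All three vanish, which proves the assertion about deleting a strand. It also shows that $j=0$ and that both exponent sums of $f$ are zero.

Doubling the first, second or third strand sends $(x,y)$ to
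$$(x_{13}x_{23},x_{34}),\qquad(x_{12}x_{13},x_{24}x_{34}),\qquad(x_{12},x_{23}x_{24}),$$
respectively. Thus (P) is equivalent to $j=0$ together with (III). Assume these from now on.

*The hexagons.* Conjugation by $\Delta^\lambda=\Delta z^k$ exchanges $\sigma_1$ and $\sigma_2$. Cabling $g\beta=\beta z_m^k$ and using (1) gives
$$g\beta_{1,23}=\sigma_2\sigma_1z^ky^{-k}=\Delta^\lambda\sigma_2^{-\lambda},\qquad g\beta_{12,3}=\sigma_1\sigma_2z^kx^{-k}=\sigma_2^{-\lambda}\Delta^\lambda.$$
Put $W=\sigma_2^\lambda f\sigma_1^\lambda f^{-1}\sigma_2^\lambda$. Then (H1) becomes $f\Delta^\lambda=W$, and (H2) becomes $\Delta^\lambda f^{-1}=W$. Given (H2), relation (H1) is therefore equivalent to $f(y,x)=f(x,y)^{-1}$, which is (I).

Next write (H2) as
$$f^{-1}\sigma_1\sigma_2\,z^kx^{-k}f^{-1}=x^k\sigma_1f^{-1}y^k\sigma_2$$
and multiply on the right by $(\sigma_1\sigma_2)^{-1}$. Conjugation by $\sigma_1\sigma_2$ sends $(x,y)$ to $(y,zw)$, and conjugation by $\sigma_1$ sends it to $(x,zw)$. The central element $z$ can be dropped from the arguments of $f$, whose exponent sums vanish. Cancelling $z^k$ leaves
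$$f(x,y)^{-1}y^{-k}f(y,w)^{-1}=x^kf(x,w)^{-1}w^k.$$
Given (I), this is a rearrangement of (II).

*The product.* As automorphisms of $(12)3$, we have $x=\mathrm{id}_m\circ_1z_m$ and $y=\alpha^{-1}(\mathrm{id}_m\circ_2z_m)\alpha$. So $gx=x^\lambda$ and $gy=f^{-1}y^\lambda f$. Consequently
$$gg'\beta=\sigma_1^{\lambda\lambda'},\qquad gg'\alpha=f\cdot f'(x^\lambda,f^{-1}y^\lambda f),$$
which is the product of §1. ∎

Finally, [BHR] regards $\underline{\mathrm{GT}}$ as a monoid of endomorphisms of $\widehat F_2$. This agrees with the definition by pairs. The centralizer of $y^\lambda$ is $y^{\widehat{\mathbb Z}}$ [RZ, Theorem 9.1.12] and $f$ has exponent sums zero, so the endomorphism determines $(\lambda,f)$.
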